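\documentclass{amsart}

\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\dimv}{\underline{dim}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\wt}{wt}
\newcommand\bfi{\mathbf{i}}
\newcommand\bfj{\mathbf{j}}
\newcommand\bfa{\mathbf{a}}
\newcommand\bfc{\mathbf{c}}
\newcommand\NN{\mathbb{N}}

\begin{document}

\title[Two parametrizations of canonical bases]{Two parametrizations of canonical bases and singular supports}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A reduced expression of a Weyl group element labels part of the crystal basis of a symmetric quantum group in two ways. Lusztig's labeling uses the PBW-basis, and that of Gei{\ss}, Leclerc and Schr\"oer uses filtrations of modules over the preprojective algebra. Jiang proved that they agree. We give a shorter proof, which needs neither reflection functors nor reflections of crystals. By keeping track of dimension vectors, we show that the two labelings differ by a permutation of a finite ordered set which moves no element downwards.
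\end{abstract}

\maketitle

\section{Introduction}\label{sec 1}

Let $\mathfrak{g}$ be a symmetric Kac-Moody algebra, and write $\mathscr{B}(\infty)$ for the crystal basis of $U_q^-(\mathfrak{g})$ \cite{Ka}. Choose a Weyl group element $w$ of length $r$ and a reduced expression $\bfi$ for it. At $q=0$ the PBW monomials attached to $\bfi$ become distinct elements $b_{\bfi,\bfa}$ of $\mathscr{B}(\infty)$, indexed by $\bfa\in\NN^r$ \cite{Lu3}.

There is also a geometric model. Kashiwara and Saito \cite{KS} constructed a crystal isomorphism $\Psi$ from $\mathscr{B}(\infty)$ to the set $\mathcal{B}$ of irreducible components of nilpotent varieties. In $\mathcal{B}$, Gei{\ss}, Leclerc and Schr\"oer \cite{GLS} singled out components $Z_\bfi^\bfa$, again indexed by $\bfa\in\NN^r$. Their general points are filtered by certain modules $M_{\bfi,k}$ with multiplicities $\bfa$.

Jiang \cite{J} proved that $\Psi(b_{\bfi,\bfa})=Z_\bfi^\bfa$, extending the case of adapted expressions in finite type treated by Baumann and Kamnitzer \cite{BK}. The result can also be obtained from the tilting theory in \cite[Section 5.5]{BKT}; compare \cite[Section 2]{N}. Both proofs remove one letter of $\bfi$ at a time and match three kinds of reflections: Lusztig's automorphisms, Saito's reflections of the crystal \cite{Sai}, and reflection functors. For this one has to construct the $M_{\bfi,k}$ by reflection functors, and to show that these functors induce Saito's reflections on general points of components.

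In this paper we prove the theorem, for all $\mathfrak{g}$, $w$ and $\bfi$, without these comparisons (Theorem \ref{thm main}). We start from a fact in which the Weyl group plays no role. If the canonical basis element $G(b)$ occurs in a product of homogeneous elements, then \emph{every} module in $\Psi(b)$ has a filtration whose dimension vectors are the degrees of the factors (Lemma \ref{lem flag}). A dimension count then gives $\Psi(b_{\bfi,\bfa})=Z_\bfi^{\sigma(\bfa)}$ for a permutation $\sigma$ of the finitely many labels of a given degree. The same fact, applied to a PBW monomial, gives $\sigma(\bfa)\geq\bfa$ in the lexicographic order. So $\sigma$ is the identity. We never apply a crystal operator or choose a general point. The geometric input is Lusztig's description of $G(b)$ as a perverse sheaf, together with the theorem of \cite{KS} that its singular support contains $\Psi(b)$.

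The ingredients have a history. Kashiwara and Saito remarked after \cite[Theorem 6.2.2]{KS} that their inclusion characterizes the bijection $\Psi$, and our last step is in the same spirit. Nakajima \cite{N} proposed to study the categories of \cite{GLS} through singular supports. Reading Lusztig data from dimension vectors of submodules is the idea of \cite{BKT}, and reading them from degrees in a coproduct is that of \cite{TW} and \cite{Ba2}. In finite type, Baumann used the latter to compare two constructions of MV polytopes directly \cite{Ba2}, and he studied triangularity between the canonical, semicanonical and PBW bases in \cite{Ba1}. Our Lemma \ref{lem quotient} follows from results of \cite{GLS}, and Lemma \ref{lem orth} is a weak form of the coideal property of quantum unipotent subgroups (see \cite{HS}). We include short proofs of both. Our contribution is the observation that such numerical information already implies the theorem.

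Sections \ref{sec 2} and \ref{sec 3} set up the two parametrizations and state the results that we quote. Section \ref{sec 4} contains four lemmas on the roots attached to $\bfi$. The theorem is stated and proved in Section \ref{sec 5}.

\section{Quantum groups and Lusztig's parametrization}\label{sec 2}

\subsection{Notation}
We fix a finite loop-free graph $\Gamma$ with vertex set $I$, and $\mathfrak{g}$ is its Kac-Moody algebra. The symbols $\alpha_i$, $h_i$, $\varpi_i$, $s_i$ stand for the simple roots, simple coroots, fundamental weights and simple reflections, and $Q_+=\sum_i\NN\alpha_i$.

The algebra $U=U_q(\mathfrak{g})$ has the usual generators $e_i,f_i,q^h$ and weight spaces $U_\gamma$. We put $t_i=q^{h_i}$ and use the coproduct
$$\Delta(e_i)=e_i\otimes1+t_i\otimes e_i,\qquad \Delta(f_i)=f_i\otimes t_i^{-1}+1\otimes f_i,\qquad \Delta(q^h)=q^h\otimes q^h .$$
The $f_i$ generate $U^-=U_q^-(\mathfrak{g})$. Elements of $U^-$ of weight $-\nu$ are said to have \emph{degree} $\nu$, and they form the space $U^-[\nu]$.

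Let $(\ ,\ )$ be Kashiwara's bilinear form on $U^-$. Multiplication is adjoint to $\Delta$ up to Cartan factors \cite[1.2.3, 3.1.5]{Lu2}, so for $x\in U^-$,
\begin{equation}\label{eq form}
(x,\,U^-[\mu]\,U^-)=0\quad\text{if $\Delta(x)$ has no component in } U_{-\mu}\otimes U .
\end{equation}

\subsection{The canonical basis}\label{subsec canonical}
Let $\mathscr{L}(\infty)$ be the crystal lattice, and let $G(b)$ be the canonical (lower global) basis element that lifts $b\in\mathscr{B}(\infty)$. We use the following standard facts \cite{Ka,Lu2}. The $G(b)$ form a basis of $\mathscr{L}(\infty)$ over the ring of rational functions regular at $q=0$. The function $(G(b),G(b'))$ lies in this ring and has value $\delta_{b,b'}$ at $q=0$. The $G(b)$ also form a basis of the $\mathbb{Z}[q^{\pm1}]$-algebra generated by the divided powers $f_i^{(n)}$, and this basis specializes at $q=1$ to a basis of $U(\mathfrak{n}^-)$.

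We say that $G(b)$ \emph{occurs} in $x\in U^-$ if its coefficient in $x$ is non-zero.

\subsection{PBW monomials}\label{subsec PBW}
As in \cite{J}, $T_i^{-1}$ is the automorphism $T'_{i,-1}$ of \cite{Lu2}. It maps $U_\gamma$ to $U_{s_i\gamma}$. By \cite[37.3.2]{Lu2}, there are two series $R_i^\pm=\sum_{n\geq0}c_n^\pm f_i^n\otimes e_i^n$ with $c_n^\pm\in\mathbb{Q}(q)$ such that
\begin{equation}\label{eq R}
\Delta(T_i^{-1}x)=R_i^+\cdot(T_i^{-1}\otimes T_i^{-1})\Delta(x)\cdot R_i^-\qquad(x\in U)
\end{equation}
on every tensor product of two integrable modules. An element of $U\otimes U$ is determined by its action on such tensor products, by \cite[3.5.4]{Lu2}.

Let $w=s_{i_r}\cdots s_{i_1}$ be reduced and write $\bfi=(i_r,\ldots,i_1)$. The roots
$$\beta_k=s_{i_1}\cdots s_{i_{k-1}}(\alpha_{i_k})\qquad(1\leq k\leq r)$$
are distinct and real, and they are exactly the positive roots which $w$ makes negative. The element $F(\beta_k)=T_{i_1}^{-1}\cdots T_{i_{k-1}}^{-1}(f_{i_k})$ lies in $U^-[\beta_k]$. For $\bfa=(a_r,\ldots,a_1)\in\NN^r$ put
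$$F_\bfi(\bfa)=F(\beta_r)^{(a_r)}\cdots F(\beta_1)^{(a_1)} .$$
The first parametrization is defined by the following result.

\begin{thm}[\cite{Lu3}]\label{thm Lusztig}
Each $F_\bfi(\bfa)$ lies in $\mathscr{L}(\infty)$, and its class modulo $q\mathscr{L}(\infty)$ is an element $b_{\bfi,\bfa}$ of $\mathscr{B}(\infty)$. The map $\psi_\bfi:\bfa\mapsto b_{\bfi,\bfa}$ is injective.
\end{thm}

The image of $\psi_\bfi$ is denoted by $\mathscr{B}(w)$. Evaluating at $q=0$, we see that
\begin{equation}\label{eq nonzero}
G(b_{\bfi,\bfa})\text{ occurs in }F_\bfi(\bfa),\qquad\text{and}\qquad\big(F_\bfi(\bfa),G(b_{\bfi,\bfa})\big)\neq0 .
\end{equation}

\section{Nilpotent varieties and singular supports}\label{sec 3}

\subsection{Nilpotent varieties}
Let $\Lambda$ be the preprojective algebra of $\Gamma$ over $\mathbb{C}$. We write $S_i$ for the simple module at the vertex $i$ and $\widehat{I}_i$ for its injective hull. Dimension vectors are regarded as elements of $Q_+$. The sum of all submodules of $X$ isomorphic to $S_i$ is denoted by $\soc_iX$. For finite-dimensional $Y$, Crawley-Boevey's formula \cite[Lemma 1]{CB} reads
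\begin{equation}\label{eq CB}
\dim\Ext^1_\Lambda(S_i,Y)=\dim\Hom_\Lambda(S_i,Y)+\dim\Hom_\Lambda(Y,S_i)-\langle h_i,\dimv Y\rangle .
\end{equation}

The nilpotent $\Lambda$-module structures on a fixed graded space of dimension vector $\nu$ form the variety $\Lambda(\nu)$. Let $\mathcal{B}$ be the set of irreducible components of all the $\Lambda(\nu)$, and let $\Psi:\mathscr{B}(\infty)\to\mathcal{B}$ be the crystal isomorphism of \cite{KS}. It sends elements of degree $\nu$ to components of $\Lambda(\nu)$.

\subsection{The parametrization of Gei{\ss}, Leclerc and Schr\"oer}
For a module $X$ and a word in $I$, define a submodule of $X$ recursively. We put $\soc_\emptyset X=0$, and $\soc_{(i_k,\ldots,i_1)}X$ is the preimage in $X$ of $\soc_{i_1}(X/\soc_{(i_k,\ldots,i_2)}X)$.

For $\bfi$ as in \ref{subsec PBW}, let $k^-$ be the largest $l<k$ with $i_l=i_k$, or $0$ if there is none. Put $V_{\bfi,0}=0$ and
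$$V_{\bfi,k}=\soc_{(i_k,\ldots,i_1)}\widehat{I}_{i_k},\qquad M_{\bfi,k}=V_{\bfi,k}/V_{\bfi,k^-}\qquad(1\leq k\leq r).$$
These modules depend only on $(i_k,\ldots,i_1)$. Let $\Lambda_\bfi^\bfa$ consist of the modules $X$ admitting a filtration $0=X_0\subseteq\cdots\subseteq X_r=X$ with $X_k/X_{k-1}\cong M_{\bfi,k}^{a_k}$. The second parametrization is defined by the following result.

\begin{prop}[\cite{GLS}]\label{prop GLS}
The closure $Z_\bfi^\bfa$ of $\Lambda_\bfi^\bfa$ belongs to $\mathcal{B}$, and the map $\phi_\bfi:\bfa\mapsto Z_\bfi^\bfa$ is injective.
\end{prop}

The image of $\phi_\bfi$ is denoted by $\mathcal{B}(w)$.

\subsection{Singular supports}
Orient $\Gamma$, and let $E$ be the space of representations of the resulting quiver on our graded space of dimension vector $\nu$. The trace pairing identifies $T^*E=E\oplus E^*$ with the space of representations of the double quiver, which contains $\Lambda(\nu)$.

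For a word $\bfj=(j_m,\ldots,j_1)$ with $\sum_k\alpha_{j_k}=\nu$, consider the pairs $(x,Y_\bullet)$ where $x\in E$ and $0=Y_0\subset\cdots\subset Y_m$ is an $x$-stable flag of graded subspaces with $\dimv Y_k/Y_{k-1}=\alpha_{j_k}$. They form a smooth variety, and its projection $\pi_\bfj$ to $E$ is proper. Lusztig attaches a simple perverse sheaf $L_b$ on $E$ to each $b\in\mathscr{B}(\infty)$ of degree $\nu$.

\begin{thm}\label{thm SS}
{\rm(i) (\cite{Lu1,GL})} $G(b)$ occurs in $f_{j_m}\cdots f_{j_1}$ if and only if a shift of $L_b$ is a direct summand of $R\pi_{\bfj*}\mathbb{C}$.

{\rm(ii) (\cite[Theorem 6.2.2]{KS})} The singular support $SS(L_b)$ contains $\Psi(b)$.
\end{thm}

We use this theorem only through the next lemma. The estimate in its proof is Lusztig's \cite[Section 13]{Lu1}.

\begin{lem}\label{lem flag}
Suppose that $G(b)$ occurs in $u_m\cdots u_1$, where $u_k\in U^-[\nu_k]$. Then every $X\in\Psi(b)$ has a chain of submodules $0=Y_0\subseteq\cdots\subseteq Y_m=X$ with $\dimv Y_k/Y_{k-1}=\nu_k$.
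\end{lem}

\begin{proof}
We can expand each $u_k$ into monomials and coarsen the resulting chain, so we may assume that $u_k=f_{j_k}$ for all $k$. By Theorem \ref{thm SS}, the point $X=(x,\xi)$ lies in $SS(R\pi_{\bfj*}\mathbb{C})$. By the estimate for proper direct images \cite[Proposition 5.4.4]{KSch}, the covector $\xi$ vanishes on the image of $d\pi_\bfj$ at some point $(x,Y_\bullet)$. This image contains every $x'\in E$ that preserves $Y_\bullet$. Orthogonality to all such $x'$ under the trace pairing means that $\xi Y_k\subseteq Y_{k-1}$ for all $k$. Hence the $Y_k$ are submodules of $X$.
\end{proof}

\section{The cone of a reduced expression}\label{sec 4}

For a reduced expression $\bfi=(i_r,\ldots,i_1)$, put
$$C_\bfi=\NN\beta_1+\cdots+\NN\beta_r\subseteq Q_+,\qquad A_\bfi(\nu)=\Big\{\bfa\in\NN^r\ \Big|\ \sum_ka_k\beta_k=\nu\Big\}.$$
The set $A_\bfi(\nu)$ is finite. If $r\geq1$ and $\bfi'=(i_r,\ldots,i_2)$, then
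\begin{equation}\label{eq cone}
C_\bfi=\NN\alpha_{i_1}+s_{i_1}C_{\bfi'} .
\end{equation}

\subsection{Quotients and filtrations of modules in $\Lambda_\bfi^\bfc$}

\begin{lem}\label{lem quotient}
We have $\dimv M_{\bfi,k}=\beta_k$. For any $\bfc\in\NN^r$, all quotients of modules in $\Lambda_\bfi^\bfc$ have dimension vectors in $C_\bfi$.
\end{lem}

\begin{proof}
Fix $i,j\in I$. For a finite-dimensional submodule $Y\subseteq\widehat{I}_j$, put $\wt Y=\varpi_j-\dimv Y$, and let $Y^+\subseteq\widehat{I}_j$ be the preimage of $\soc_i(\widehat{I}_j/Y)$. Applying $\Hom_\Lambda(S_i,-)$ to $0\to Y\to\widehat{I}_j\to\widehat{I}_j/Y\to0$ and using \eqref{eq CB}, we get $\dim Y^+/Y=\langle h_i,\wt Y\rangle+\dim\Hom_\Lambda(Y,S_i)$. Thus
\begin{equation}\label{eq wt}
\wt Y^+=s_i\wt Y\quad\text{if }\Hom_\Lambda(Y,S_i)=0 .
\end{equation}

We claim that $V=\soc_\bfi\widehat{I}_j$ satisfies $\wt V=s_{i_1}\cdots s_{i_r}\varpi_j$, and that $\dimv V/Y\in C_\bfi$ for all submodules $Y\subseteq V$. This is clear for $r=0$. For $r\geq1$, take $i=i_1$ and $V'=\soc_{\bfi'}\widehat{I}_j$, so that $V=V'^+$. Since $s_iC_{\bfi'}\subseteq Q_+$, we have $\alpha_i\notin C_{\bfi'}$. By induction, $S_i$ is not a quotient of $V'$. So \eqref{eq wt} gives $\wt V=s_i\wt V'$, which proves the formula for $\wt V$.

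Given $Y\subseteq V$, let $Y'$ be the submodule generated by the components of $Y$ at the vertices other than $i$. Then $Y'\subseteq V'$, $Y\subseteq Y'^+$ and $\Hom_\Lambda(Y',S_i)=0$. By \eqref{eq wt}, induction and \eqref{eq cone},
$$\dimv V/Y=\dimv Y'^+/Y+s_i(\dimv V'/Y')\in\NN\alpha_i+s_iC_{\bfi'}=C_\bfi .$$
This proves the claim.

Now apply the claim to the words $(i_k,\ldots,i_1)$. As $s_{i_l}$ fixes $\varpi_{i_k}$ for $k^-<l<k$, we obtain
$$\dimv M_{\bfi,k}=s_{i_1}\cdots s_{i_{k-1}}(\varpi_{i_k}-s_{i_k}\varpi_{i_k})=\beta_k .$$
Finally, a quotient of a module in $\Lambda_\bfi^\bfc$ is filtered by quotients of the $V_{\bfi,k}$, and their dimension vectors lie in $C_\bfi$.
\end{proof}

We order $\NN^r$ lexicographically, comparing the entries of index $r$ first.

\begin{lem}\label{lem lex}
Suppose that $X\in\Lambda_\bfi^\bfc$ has a chain of submodules $0=Y_0\subseteq\cdots\subseteq Y_r=X$ with $\dimv Y_k/Y_{k-1}=a_k\beta_k$. Then $\bfa\leq\bfc$.
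\end{lem}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Let $X_\bullet$ be a filtration with $X_k/X_{k-1}\cong M_{\bfi,k}^{c_k}$, and let $N$ be the image of $X_{r-1}$ in $X/Y_{r-1}$. Lemma \ref{lem quotient} for $(i_{r-1},\ldots,i_1)$ gives $\dimv N=\sum_{k<r}n_k\beta_k$ with $n_k\in\NN$. The same lemma for $\bfi$, applied to $(X/Y_{r-1})/N$, gives
$$a_r\beta_r\in\sum_{k<r}n_k\beta_k+C_\bfi .$$
Now $-w$ maps $\beta_r$ to $\alpha_{i_r}$, and it maps the other $\beta_k$ to positive roots which are not multiples of $\alpha_{i_r}$. So all the $n_k$ vanish, that is, $X_{r-1}\subseteq Y_{r-1}$. It follows that $a_r\leq c_r$. If $a_r=c_r$, then $X_{r-1}=Y_{r-1}$, and the induction hypothesis applies to this module.
\end{proof}

\subsection{A right ideal of $U^-$}\label{subsec ideal}
Consider the graded right ideal
$$J=\sum_{\mu\in Q_+\setminus C_\bfi}U^-[\mu]\,U^- .$$

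\begin{lem}\label{lem codim}
The codimension of $J[\nu]$ in $U^-[\nu]$ is at most $|A_\bfi(\nu)|$.
\end{lem}

\begin{proof}
The space $J[\nu]$ is spanned by those monomials of degree $\nu$ in the $f_i$ which have a left factor of degree outside $C_\bfi$. The rank of their matrix in the canonical basis cannot increase when we put $q=1$. So it suffices to prove the bound for the right ideal of $U(\mathfrak{n}^-)$ defined in the same way.

A positive root in $C_\bfi$ is made negative by $w$, so it is one of the $\beta_k$. Hence this ideal contains $\mathfrak{g}_{-\beta}$ for every other positive root $\beta$. Apply the classical PBW theorem with these root spaces placed on the left. It shows that the quotient by the ideal is spanned by the ordered monomials in the one-dimensional spaces $\mathfrak{g}_{-\beta_k}$. In degree $\nu$ there are $|A_\bfi(\nu)|$ of them.
\end{proof}

\begin{lem}\label{lem orth}
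We have $(F_\bfi(\bfa),J)=0$ for all $\bfa\in\NN^r$.
\end{lem}

\begin{proof}
Let $H_\bfi$ be the subalgebra of those $x\in U$ for which $\Delta(x)\in\bigoplus_{\mu\in C_\bfi}U_{-\mu}\otimes U$. By \eqref{eq form}, it is enough to show that $F_\bfi(\bfa)\in H_\bfi$. This is clear for $r=0$.

Let $r\geq1$, $i=i_1$ and $x\in H_{\bfi'}$. The first tensor factors of $(T_i^{-1}\otimes T_i^{-1})\Delta(x)$ have weights in $-s_iC_{\bfi'}$, and those of $R_i^\pm$ have weights in $-\NN\alpha_i$. So \eqref{eq R} and \eqref{eq cone} give $T_i^{-1}x\in H_\bfi$. Clearly $f_i\in H_\bfi$ too. Since $F_\bfi(\bfa)=T_i^{-1}\big(F_{\bfi'}(a_r,\ldots,a_2)\big)f_i^{(a_1)}$, the result follows by induction.
\end{proof}

\section{Comparison of the two parametrizations}\label{sec 5}

\subsection{The theorem}
Let $w$ be any element of the Weyl group and $\bfi$ any of its reduced expressions.

\begin{thm}[Jiang \cite{J}]\label{thm main}
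We have $\Psi(b_{\bfi,\bfa})=Z_\bfi^\bfa$ for every $\bfa\in\NN^r$. In other words, $\Psi\circ\psi_\bfi=\phi_\bfi$:
$$\xymatrix{ & \NN^r\ar[dl]_-{\psi_\bfi}\ar[dr]^-{\phi_\bfi} & \\ \mathscr{B}(\infty)\ar[rr]^-{\Psi} & & \mathcal{B} }$$
\end{thm}

\begin{cor}
The map $\Psi$ restricts to a bijection from $\mathscr{B}(w)$ to $\mathcal{B}(w)$.
\end{cor}

\begin{rem}
If $\mathfrak{g}$ has finite dimension and $w$ is the longest element, then $\psi_\bfi$ and $\phi_\bfi$ are both bijective. In this case Subsection \ref{subsec ideal} and Step 1 below can be omitted.
\end{rem}

\begin{rem}
Equation \eqref{eq J} below, together with Lemma \ref{lem orth}, shows that the span of the $F_\bfi(\bfa)$ is the orthogonal complement of $J$ and is spanned by dual canonical basis elements. So the proof also recovers, for symmetric $\mathfrak{g}$, the compatibility result \cite[Theorem 4.25]{Ki}.
\end{rem}

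\subsection{Proof of Theorem \ref{thm main}}
Fix $\nu\in Q_+$ and put $A=A_\bfi(\nu)$. For $\bfa\in A$, the element $b_{\bfi,\bfa}$ has degree $\nu$, and $Z_\bfi^\bfa$ is a component of $\Lambda(\nu)$ by Lemma \ref{lem quotient}. The set
$$\mathscr{B}'=\{\Psi^{-1}(Z_\bfi^\bfc)\mid\bfc\in A\}$$
has $|A|$ elements.

\smallskip
\emph{Step 1. There is a permutation $\sigma$ of $A$ such that $\Psi(b_{\bfi,\bfa})=Z_\bfi^{\sigma(\bfa)}$.}

Suppose that $\Psi(b)=Z_\bfi^\bfc$ and that $G(b)$ occurs in a product $yz$ of homogeneous elements, with $y$ of degree $\mu$. By Lemma \ref{lem flag}, any $X\in\Lambda_\bfi^\bfc$ has a quotient of dimension vector $\mu$. Then $\mu\in C_\bfi$ by Lemma \ref{lem quotient}. Thus no $G(b)$ with $b\in\mathscr{B}'$ occurs in an element of $J$.

This means that $J[\nu]$ lies in the span of the remaining $G(b)$ of degree $\nu$, a subspace of codimension $|A|$. By Lemma \ref{lem codim} the two spaces are equal:
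\begin{equation}\label{eq J}
J[\nu]=\operatorname{span}\{G(b)\mid b\text{ has degree }\nu,\ b\notin\mathscr{B}'\}.
\end{equation}
For $\bfa\in A$, the monomial $F_\bfi(\bfa)$ is orthogonal to $J$ by Lemma \ref{lem orth}, but not to $G(b_{\bfi,\bfa})$ by \eqref{eq nonzero}. Hence $b_{\bfi,\bfa}\in\mathscr{B}'$, which defines $\sigma(\bfa)\in A$. The map $\sigma$ is injective because $\psi_\bfi$ is, so it is a permutation.

\smallskip
\emph{Step 2. We have $\sigma(\bfa)\geq\bfa$ for all $\bfa\in A$.}

By \eqref{eq nonzero}, $G(b_{\bfi,\bfa})$ occurs in $F(\beta_r)^{(a_r)}\cdots F(\beta_1)^{(a_1)}$. Take any $X\in\Lambda_\bfi^{\sigma(\bfa)}\subseteq\Psi(b_{\bfi,\bfa})$. Lemma \ref{lem flag} provides a chain of submodules of $X$ with $\dimv Y_k/Y_{k-1}=a_k\beta_k$, and Lemma \ref{lem lex} gives $\bfa\leq\sigma(\bfa)$.

\smallskip
A permutation of a finite ordered set which moves no element downwards is the identity. Therefore $\Psi(b_{\bfi,\bfa})=Z_\bfi^\bfa$ for all $\bfa\in A$. As $\nu$ was arbitrary, the theorem is proved. \qed

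\begin{thebibliography}{99}

\bibitem{Ba1} P. Baumann, The canonical basis and the quantum Frobenius morphism, Preprint arXiv:1201.0303.

\bibitem{Ba2} P. Baumann, On Mirkovi\'c-Vilonen polytopes, Preprint arXiv:2401.10340.

\bibitem{BK} P. Baumann and J. Kamnitzer, Preprojective algebras and MV polytopes, \textit{Represent. Theory} 16 (2012), 152--188.

\bibitem{BKT} P. Baumann, J. Kamnitzer and P. Tingley, Affine Mirkovi\'c-Vilonen polytopes, \textit{Publ. Math. IH\'ES} 120 (2014), 113--205.

\bibitem{CB} W. Crawley-Boevey, On the exceptional fibres of Kleinian singularities, \textit{Amer. J. Math.} 122 (2000), 1027--1037.

\bibitem{GLS} C. Gei{\ss}, B. Leclerc and J. Schr\"oer, Kac-Moody groups and cluster algebras, \textit{Adv. Math.} 228 (2011), 329--433.

\bibitem{GL} I. Grojnowski and G. Lusztig, A comparison of bases of quantized enveloping algebras, \textit{Contemp. Math.} 153 (1993), 11--19.

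\bibitem{HS} I. Heckenberger and H.-J. Schneider, Right coideal subalgebras of Nichols algebras and the Duflo order on the Weyl groupoid, \textit{Israel J. Math.} 197 (2013), 139--187.

\bibitem{J} Y. Jiang, Parametrizations of canonical bases and irreducible components of nilpotent varieties, arXiv:1110.2937.

\bibitem{Ka} M. Kashiwara, On crystal bases of the $q$-analogue of universal enveloping algebras, \textit{Duke Math. J.} 63 (1991), 465--516.

\bibitem{KS} M. Kashiwara and Y. Saito, Geometric construction of crystal bases, \textit{Duke Math. J.} 89 (1997), 9--36.

\bibitem{KSch} M. Kashiwara and P. Schapira, Sheaves on manifolds, Springer, Berlin, 1990.

\bibitem{Ki} Y. Kimura, Quantum unipotent subgroup and dual canonical basis, \textit{Kyoto J. Math.} 52 (2012), 277--331.

\bibitem{Lu1} G. Lusztig, Quivers, perverse sheaves, and quantized enveloping algebras, \textit{J. Amer. Math. Soc.} 4 (1991), 365--421.

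\bibitem{Lu2} G. Lusztig, Introduction to quantum groups, Birkh\"auser, Boston, 1993.

\bibitem{Lu3} G. Lusztig, Braid group action and canonical bases, \textit{Adv. Math.} 122 (1996), 237--261.

\bibitem{N} H. Nakajima, Cluster algebras and singular supports of perverse sheaves, arXiv:1301.5079.

\bibitem{Sai} Y. Saito, PBW basis of quantized universal enveloping algebras, \textit{Publ. RIMS, Kyoto Univ.} 30 (1994), 209--232.

\bibitem{TW} P. Tingley and B. Webster, Mirkovi\'c-Vilonen polytopes and Khovanov-Lauda-Rouquier algebras, \textit{Compositio Math.} 152 (2016), 1648--1696.

\end{thebibliography}

\end{document}
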